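\documentclass[10pt]{amsart}
\usepackage{a4,amssymb,amsfonts}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}{\operatorname{Scal}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The Low Dirac Spectrum]
{The Low Dirac Spectrum on Manifolds with Positive Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C27, 58J50}
\keywords{Dirac operator, prescribed eigenvalues, positive scalar curvature,
Friedrich's estimate}

\begin{abstract}
We show that if a compact spin manifold of dimension at least $6$ admits
positive scalar curvature, then any finite set of nonzero simple Dirac
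eigenvalues with the symmetry required by the dimension can be prescribed by a
metric of positive scalar curvature. In dimension $7$ the scalar curvature can
be kept above any bound allowed by Friedrich's estimate. In dimension $8$ we
find the optimal coefficient, which is larger than Friedrich's.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

The Dirac operator $D$ of a compact $n$-dimensional Riemannian spin manifold $M$
has a discrete set of real eigenvalues, symmetric about $0$ unless $n\equiv3$
mod $4$. For $n\equiv 2,3,4$ mod $8$ its eigenspaces are quaternionic. We call
an eigenvalue {\em simple} if its complex multiplicity is $2$ in these
dimensions and $1$ in all others. By a theorem of Friedrich \cite{F}, every
eigenvalue obeys
\begin{equation}\label{friedrich}
\lambda^2\geq c_n\min_M\scal,\qquad c_n=\frac{n}{4(n-1)} .
\end{equation}
Equality requires a Killing spinor, and hence very special geometry \cite{B}.

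Additional {\em geometric} structure leads to larger coefficients. Kirchberg
\cite{K} found one for K\"ahler metrics. Alexandrov, Grantcharov, and Ivanov
\cite{AGI} obtained $c_{n-1}$ in the presence of a parallel one-form, and
Moroianu and Ornea \cite{MO} did so for a harmonic one-form of constant length.
Their conjecture that $b_1(M)\neq0$ suffices was disproved by B\"ar and Dahl
\cite{BD2}, who made \eqref{friedrich} almost sharp on every spin manifold of
positive scalar curvature. This controls the first eigenvalue only.

Dahl \cite{D} prescribed finitely many nonzero simple eigenvalues in all
dimensions $n\geq3$, with no control of the curvature. Curvature bounds can
restrict the whole spectrum. For example, on $S^2$ with Gauss curvature at least
$1$ each positive eigenvalue is at least the corresponding round one \cite{QSW}.
So one would like to know what a lower bound on the scalar curvature says about
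the Dirac spectrum beyond \eqref{friedrich}. Put
$$
\gamma_6=\frac34,\qquad \gamma_n=\frac7{24}\quad\mbox{for }n\geq7 .
$$
We prove

\medskip
{\bf Theorem 1.}
{\em Let $M$ be a compact connected spin manifold of dimension $n\geq6$ which
admits a metric of positive scalar curvature. Let $S,L>0$ and let
$E\subset(-L,L)$ be a finite set such that $\lambda^2>\gamma_nS$ for all
$\lambda\in E$. If $n\not\equiv3$ mod $4$, assume $E=-E$.

Then $M$ carries a Riemannian metric such that
\begin{itemize}
\item $\scal>S$
\item $\spec(D)\cap[-L,L]=E$
\item all eigenvalues in $E$ are simple.
\end{itemize}}
\medskip

Since $S$ may be small, every finite set of nonzero numbers with the required
symmetry occurs for a metric of positive scalar curvature. In particular,
positive scalar curvature implies no bound on the ratio of two consecutive
positive eigenvalues.

For $n=7$ we have $\gamma_7=c_7$, and the answer is complete for simple spectra:
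{\em $E$ is the spectrum in $[-L,L]$ of a metric with $\scal>42$ if and only if
$E$ misses $[-\frac72,\frac72]$.}

For $n=8$ we have $\gamma_8>c_8$. This loss is necessary, because the inequality
conjectured by Moroianu and Ornea becomes true when the topological assumption
is replaced by a {\em spectral} one.

\medskip
{\bf Theorem 2.}
{\em Let $M$ be a compact connected Riemannian spin manifold of dimension $n=4$
or $n=8$ with positive scalar curvature. Suppose that the first positive
eigenvalue $\lambda_1$ of $D$ is simple and let $\lambda_2$ be the next one. Then
$$
\frac{n-1}{4(n-2)}\min_M\scal\;\leq\;
\lambda_1^2\Big(1+\frac{7\lambda_1}{\sqrt{\lambda_2^2-\lambda_1^2}}\Big).
$$}
\medskip

Taking $E=\{\pm\lambda\}$ and $L\to\infty$ we see that $\gamma_8=\frac7{24}$
cannot be lowered. Conversely, by Theorem~1 the coefficient on the left is
optimal for $n=8$. We do not know the optimal $\gamma_n$ for $n=6$ or $n\geq9$,
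nor whether eigenvalues can be prescribed with positive scalar curvature for
$3\leq n\leq5$. Multiple eigenvalues are obtained here only up to an
arbitrarily small splitting.

Theorem~1 follows by surgery, in the manner of \cite{BD1,BD2,D}, once one has a
manifold of positive scalar curvature whose first eigenvalue is simple and
arbitrarily far from the rest of the spectrum. The mechanism behind our
construction of such a manifold comes from physics. Cribiori, Junghans,
Van~Hemelryck, Van~Riet, and Wrase \cite{CJ} and Van~Hemelryck \cite{VH} proposed
collapsing circle bundles over the Iwasawa manifold with orientifold planes as
sources. Geometrically these sources are Atiyah--Hitchin spaces \cite{Sen}, which
Foscolo \cite{Fo} glued into collapsing K3 surfaces. The closest earlier work is
the recent announcement \cite{A}, with a machine-checked proof, of nearly
parallel $G_2$-manifolds of arbitrarily small diameter built in this way. It
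concerns the gap of the Laplace operator and does not treat the higher Dirac
eigenvalues. We do not use it. We need only an inequality for the scalar
curvature, so no nonlinear equation has to be solved, and we give a direct
construction over a K3 surface, with a variant in dimension $6$.

\section{The Proof of Theorem 1}

We fix some notation and then prove four lemmas. We write
$\Delta=\operatorname{div}\operatorname{grad}$. A triple of $2$-forms in
dimension $4$ is {\em standard} if it equals
$(e^{01}+e^{23},\,e^{02}+e^{31},\,e^{03}+e^{12})$ in some orthonormal coframe. A
standard triple $\kappa$ and three further one-forms $f^i$ define a $G_2$-form
$$
\Phi=f^{123}-\sum_i f^i\wedge\kappa_i,\qquad
*\Phi=e^{0123}-\sum_{\mathrm{cyclic}}f^{jk}\wedge\kappa_i .
$$
A $G_2$-form on a $7$-manifold $N$ determines a metric, a spin structure, and a
unit spinor $\psi$. The real spinor bundle is $\RR\psi\oplus TN\cdot\psi$. The
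derivative $\nabla\psi$ is a $G_2$-equivariant linear function of $d\Phi$ and
$d{*\Phi}$, see \cite{ACFH}. Consequently
\begin{equation}\label{torsion}
|\nabla\psi|\leq C(|d\Phi|+|d{*\Phi}|),\qquad
|D\psi|\leq\tfrac18|\la d\Phi,*\Phi\ra|+C|d{*\Phi}| .
\end{equation}
Indeed, by Schur's lemma $D\psi$ depends only on the scalar part of the torsion
and on its vector part, and the latter is determined by $d{*\Phi}$. The factor
$\frac18$ is read off from $S^7$, where $d\Phi=4{*\Phi}$ and $|D\psi|=\frac72$.

To {\em patch} two nearby $G_2$-forms, we interpolate the two metrics and the two
forms with a cutoff function. We then pull back the interpolated form by the
positive symmetric endomorphism which turns its metric into the interpolated
metric.

On $\RR^3=\CC\times\RR$ write $\xi=(z,\xi_3)$ and $s=|\xi|$. Let $P_0$ be the
circle bundle over $\RR^3-\{0\}$ with fiber coordinates $t_\pm\in\RR/2\pi\ZZ$ off
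the negative and the positive $\xi_3$-axis respectively, and with connection
$\theta_0$, where
\begin{equation}\label{monopole}
t_-=t_+-4\arg z,\qquad \theta_0=dt_\pm+2(\xi_3/s\mp1)\,d\arg z .
\end{equation}
It has degree $-4$, and $d\theta_0=-{*dV}$ for $V=1-2/s$. The rotation group
lifts to $P_0$, preserving $\theta_0$. The lift of a half-turn is the unique
$\theta_0$-preserving lift which acts trivially on the fibers over its axis. Let
$\iota$ be the involution $(\xi,t_\pm)\mapsto(-\xi,-t_\mp)$. Up to a constant
rotation of the fibers it is the only lift of $-\mathrm{id}$ reversing
$\theta_0$.

The Atiyah--Hitchin space $\cA$ is a complete hyperk\"ahler $4$-manifold with a
cohomogeneity one action of $\SO(3)$ which rotates its standard triple $\kappa$.
Its end is equivariantly identified with that of $P_0/\iota$. There $\kappa_i$
differs from $\theta_0\wedge d\xi_i+V{*d\xi_i}$ by terms which decay
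exponentially with all derivatives. See \cite{AH} and \cite[Sec.~3]{Fo}.

\begin{lemma}\label{cap}
For small $\delta>0$ and all sufficiently large $R$ there is a $G_2$-form
$\Phi_\delta$ on $\RR^3\times\cA$, invariant under translations and the diagonal
action of $\SO(3)$, such that
\begin{itemize}
\item its metric is a product $dy^2+g_\delta$ with $\scal_{g_\delta}>0$
\item $\Phi_\delta=dy^{123}-\sum dy^i\wedge(W\theta_0\wedge d\xi_i+{*d\xi_i})$
for $s\geq R$, where
$$W=1-(1-3\delta)s^{-1}-3\delta s^{-5/4}$$
\item $\int_\cA(|d\Phi_\delta|^2+|d{*\Phi_\delta}|^2)\leq\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For large $s$ the function $v=s^{-1}-s^{-5/4}$ is decreasing and $\Delta v<0$ on
$\cA$. Continue $\Delta v$ to a negative invariant function on $\cA$ whose
integral inside a large orbit equals the flux of $v$ through that orbit. Solving
the Dirichlet problem there extends $v$ to a smooth positive invariant function
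with $\Delta v<0$ everywhere. The triple $(1+\delta v)^2\kappa$ then defines a
metric of positive scalar curvature.

For large $s$ this metric is $(1+A)d\xi^2+(1+B)\theta_0^2+\O(s^{-2})$ with
$A=-2/s+2\delta v$ and $B=2/s+2\delta v$. The metric $d\xi^2+W^2\theta_0^2$ has
the same form with $A=0$ and $B=2(W-1)$. In both cases $2A+B=2(W-1)$. Patch the
two associated $G_2$-forms over $R/2\leq s\leq R$ with a cutoff function of
$s/R$. This preserves $2A+B$. Here and below each derivative improves the order
of the error terms by one. Linearizing the scalar curvature gives
$$
\scal=-\Delta_{\RR^3}(2A+B)+\O(s^{-4})=\tfrac{15}8\delta s^{-13/4}+\O(s^{-4})
$$
for $s\geq R/2$, which is positive if $R$ is large. The forms $d\Phi_\delta$ and
$d{*\Phi_\delta}$ are $\O(\delta|dv|)$ for $s\leq R/2$ and $\O(s^{-2})$ beyond.
So the integral is at most $C(\delta^2+1/R)$.
\end{proof}

\begin{lemma}\label{base}
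There are a K3 surface and a flat $4$-torus, each denoted by $Z$, with a parallel
standard triple $\omega_i$, complex structures $I_i$, an isometric action of
$\Gamma=\{1,\tau_1,\tau_2,\tau_3\}\cong\ZZ_2^2$, and parallel $2$-forms
$\beta_1,\beta_2,\beta_3$, such that
\begin{itemize}
\item $\tau_i$ preserves $\omega_i,\beta_i$ and reverses $\omega_j,\beta_j$ for
$j\neq i$
\item $\beta_i$ has type $(1,1)$ for $I_i$ and
$|\beta_i|^2=\la\beta_i,\omega_i\ra=p$, where $p=2$ for the K3 surface and $p=1$
for the torus
\item for $i=1,2$ the fixed set of $\tau_i$ is an $I_i$-holomorphic curve $C_i$,
Poincar\'e dual to $k_i[\beta_i]$ with $k_i>0$
\item $\tau_3$ has no fixed points, so that $C_1\cap C_2=\emptyset$
\item a nonzero multiple of $[\beta_3]$ is integral.
\end{itemize}
\end{lemma}

\begin{proof}
On $\RR^4/\ZZ^4$ take $e^j=dy_j$,
$(\beta_1,\beta_2,\beta_3)=(e^{23},e^{31},e^{12})$, and
$$
\tau_1(y)=(y_0,y_1,-y_2,-y_3),\qquad \tau_2(y)=(y_0,-y_1,y_2,\tfrac12-y_3).
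$$

For the K3 surface take
$$
Z=\Big\{[x_1:\dots:x_5:x_6]\in\CC P^5\ \Big|\ \sum_{j\leq5}x_j=
\sum_{j\leq5}x_j^3=0,\ \ x_6^2=\sum_{j\leq5}x_j^2\Big\},
$$
the double cover of the Clebsch cubic branched along Bring's curve. Let
$\omega_1$ be the Ricci-flat K\"ahler form in the hyperplane class. Let
$\omega_2+i\omega_3$ be the normalized holomorphic $2$-form, chosen to be defined
over $\RR$, and put $\beta_i=\omega_i$. Let $\tau_1$ change the sign of $x_6$ and
let $\tau_2$ be complex conjugation. Both have nonempty fixed surfaces. A fixed
point of $\tau_3$ would have real $x_1,\dots,x_5$ and imaginary $x_6$, which is
impossible.

The symmetric group $\mathfrak S_5$ permutes $x_1,\dots,x_5$ and multiplies $x_6$
by the sign. It commutes with $\Gamma$ and preserves each $\omega_i$. Symplectic
automorphisms of order $2,3,4,5,6$ have $8,6,4,4,2$ fixed points \cite{Mu}. By
the Lefschetz formula the invariant part of $H^*(Z;\RR)$ has dimension
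$$
\tfrac1{120}(24+25\cdot8+20\cdot6+30\cdot4+24\cdot4+20\cdot2)=5 .
$$
Hence the invariant part of $H^2$ is spanned by the $[\omega_i]$. It contains the
dual of $C_i$. As $\omega_j$ vanishes on $C_i$ for $j\neq i$, this dual is a
positive multiple of $[\omega_i]$. Finally, $\RR[\omega_3]$ is an eigenspace of
$\Gamma$ in the invariant part, so it is defined over $\mathbb Q$.
\end{proof}

\begin{lemma}\label{block}
Let $n\geq6$, $\eps>0$, and $\Lambda>1$. There is a compact connected
$n$-dimensional Riemannian spin manifold such that
\begin{itemize}
\item $\scal>1/\gamma_n-\eps$
\item $\spec(D)\cap[-\Lambda,\Lambda]$ is $\{1\}$ if $n\equiv3$ mod $4$ and
$\{-1,1\}$ otherwise
\item these eigenvalues are simple.
\end{itemize}
\end{lemma}

\begin{proof}
Here is the plan. Over $Z$ we build a bundle with Heisenberg fibers, of size $r$
in two directions and $r^3$ in the central one. Its twisting produces a Dirac
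eigenvalue of order $r$ and negative scalar curvature of order $r^2$. The central
circle bundle exists only away from a set $Q$ over $C_1\cup C_2$, where it has
monopole singularities. After dividing by $\Gamma$ we close these off with
copies of $\cA$. The mass of $\cA$ is negative, and this allows the length of the
central circle to be a superharmonic function. The resulting positive scalar
curvature outweighs the negative one.

We treat both manifolds $Z$ at once, with the following constants.
$$
\begin{array}{l|ccccc}
 & p & b & c & S_0=8cp-16p-\frac12(c^2+pb^2) & \lambda_0=\frac14(8p-pb+c)\\ \hline
\mbox{K3} & 2&6&10&42&7/2\\
\mbox{torus} &1&2&6&12&3
\end{array}
$$
Thus $\lambda_0^2/S_0$ equals $\gamma_7$ and $\gamma_6$ respectively. On the
torus all choices are to be pulled back from the $3$-torus with coordinates
$y_1,y_2,y_3$. We first choose $\delta$ small, then $R\geq1/\delta$ large, and
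then $r$ small. The positive constants $C$ and $c_0$ are independent of
$\delta,R,r$ and may change from line to line. Put
$$
r_i=\frac{r}{\pi k_i},\qquad \ell=\frac\pi2\,c\,r\,r_1r_2 .
$$

{\em Step 1: The torus bundle.}
For $i=1,2$ let $\sigma_i$ be the canonical section of the $I_i$-holomorphic line
bundle $\mathcal O(C_i)$. Normalize $d^c$ by $d^c\log|z|=d\arg z$. By the
$\partial\bar\partial$-lemma there is a Hermitian metric for which
$u_i=\log|\sigma_i|$ and $\alpha_i=d^cu_i$ satisfy
$$
d\alpha_i=-2\pi k_i\beta_i,\qquad \Delta u_i=-2\pi k_ip\qquad\mbox{on }Z-C_i .
$$
It is unique up to a constant, so $u_i$ is $\Gamma$-invariant. Choose an
invariant smooth function $\mu_i>0$ such that $\rho_i=|\sigma_i|/\mu_i$ has
$|d\rho_i|=1+\O(\rho_i)$.

On the unit circle bundle $Y_i\subset\mathcal O(C_i)$ define the complex function
$z_i(y)=\sigma_i/(\mu_iy)$. Then $|z_i|=\rho_i$, and
$x_i=-2\arg z_i\in\RR/2\pi\ZZ$ trivializes $Y_i/\pm1$ over $Z-C_i$. The form
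$\eta_i=r_i(dx_i+2\alpha_i)$ is a multiple of the Chern connection form. It is
therefore smooth over all of $Z$, and $d\eta_i=-4r\beta_i$. Let $X$ be the fiber
product of $Y_1/\pm1$ and $Y_2/\pm1$, with the metric
$$
g_X=g_Z+\eta_1^2+\eta_2^2,\qquad \scal_X=-16pr^2 .
$$
Lift $\Gamma$ to the line bundles, linearly or antilinearly, so that it preserves
$\sigma_1$ and $\sigma_2$. Then it acts isometrically on $X$, with
$\tau_1:(x_1,x_2)\mapsto(x_1,-x_2)$ and $\tau_2:(x_1,x_2)\mapsto(-x_1,x_2)$. The
fixed set of $\tau_1$ is $Q_1=\{\rho_1=0,\ x_2\in\pi\ZZ\}$, and similarly for
$\tau_2$. Let $d$ be the distance from $Q=Q_1\cup Q_2$.

Near $C_1$ put $\xi=(z_1,r_2x_2)$, which is defined up to the sign of $z_1$. There
$d$ is comparable to the distance of $\xi$ from $\{0\}\times\pi r_2\ZZ$. We have
$|d\rho_1|^2=1+\O(\rho_1)$, $\Delta\log\rho_1=\O(1)$, $|d\xi_3|^2=1+\O(r)$, and
both $\la d\rho_1,d\xi_3\ra$ and $\Delta\xi_3$ are $\O(r)$. So for functions
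$f(\xi)$ invariant under rotations of $z_1$ the chain rule gives
\begin{equation}\label{laplace}
\Delta_Xf=\Delta_{\RR^3}f+\O\big((\rho_1+r)(|\nabla f|+|\nabla^2f|)\big).
\end{equation}

{\em Step 2: The circle bundle.}
Let $H$ be the quotient of $\RR^3$ by
$$
(x_1,x_2,t)\sim(x_1,x_2,t+2\pi)\sim(x_1,x_2+2\pi,t)\sim(x_1+2\pi,x_2,t-4x_2).
$$
This is a circle bundle over $T^2$ with connection
$\theta_H=dt+\frac2\pi x_1dx_2$. Let $\tau_1$ and $\tau_2$ send $t$ to $-t$. The
map $(x_1,x_2,t)\mapsto(x_2,x_1,-t-\frac2\pi x_1x_2)$ of $H$ reverses $\theta_H$
and interchanges $\tau_1$ and $\tau_2$. Combined with
$(\omega_1,\omega_2,\omega_3)\mapsto(\omega_2,\omega_1,-\omega_3)$ it interchanges
the roles of $C_1$ and $C_2$. Likewise the translation $x_2\mapsto x_2+\pi$
interchanges the two halves of $Q_1$. We therefore describe the construction near
$C_1$ and the pole $\xi=0$, and perform it at the other places by symmetry.

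Let $L_0\to Z$ be a Hermitian line bundle with connection whose curvature is a
nonzero multiple of $\beta_3$. The group $\Gamma$ acts on
$L_1=L_0\otimes\tau_3^*L_0\otimes\tau_1^*\bar L_0\otimes\tau_2^*\bar L_0$, with
$\tau_1,\tau_2$ acting antilinearly. Choose an even power $L_2$ of $L_1$ whose
connection $\theta_L$ satisfies $\ell\,d\theta_L=(br+\O(\ell))\beta_3$. Over $C_1$
the map $\tau_1$ is a real structure on $L_1$. The powers of its real unit vectors
form a parallel $\Gamma$-invariant section of $L_2|_{C_1}$. We trivialize $L_2$
near $C_1$ by radial parallel transport of this section, so that
$\theta_L=\O(r^{-2}\rho_1)$.

Over $Z^\circ=Z-(C_1\cup C_2)$ we have $X=Z^\circ\times T^2$. There let $P$ be the
tensor product of $H$ and the circle bundle of $L_2$. Let $h$ be a fixed function
of $\xi/r$, smooth off $Q_1$, rotation invariant in $z_1$ and odd in $x_2$, such
that
\begin{itemize}
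\item $h-2x_2/\pi$ is $\pi$-periodic in $x_2$ and vanishes for $\rho_1\geq r$
\item $h=1$ for $\rho_1=0$, $0<x_2<\pi$
\item $h=\xi_3/|\xi|$ for $|\xi|\leq c_0r$.
\end{itemize}
Give $P$ the connection $\theta=\theta_H+\theta_L-(h-2x_2/\pi)\,dx_1$, with the
corresponding correction near $C_2$. For $0<\pm x_2<\pi$ the functions
$t_\pm=t+\frac2\pi x_1(x_2\mp\frac\pi2)$ are well defined mod $2\pi$, and
\begin{equation}\label{conn}
\theta=dt_\pm+2(h\mp1)\,d\arg z_1+\theta_L .
\end{equation}
The middle term is smooth across $\rho_1=0$. So these trivializations extend $P$
and $\theta$ to $X-Q$. We note that
\begin{equation}\label{trans}
t_-=t_+-4\arg z_1,\qquad t_\pm\circ\tau_1=-t_\mp,\qquad t_\pm\circ\tau_2=-t_\pm .
\end{equation}
Thus $\Gamma$ acts on the extended bundle, and it acts freely. Put
$\eta_3=\ell\theta$. Then
\begin{equation}\label{curv}
d\eta_3=r(b\beta_3+c\,\eta_1\wedge\eta_2)+\O(e),\qquad e:=\ell/d^2+r^2/d .
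\end{equation}
Where $\rho_1,\rho_2\geq r$ this follows from
$d\theta_H=\frac2\pi dx_1\wedge dx_2$, $dx_i=\eta_i/r_i-2\alpha_i$, and
$|\alpha_i|\leq C/\rho_i$. Where $\rho_1\leq r$ it follows from \eqref{conn},
because there $|dh|\leq C\rho_1/d^2$, $|dx_1|\leq C/\rho_1$, and
$r\leq C\ell/d^2$.

{\em Step 3: The length of the circle.}
Let $G(\xi)$ be the rotation invariant Green's function of
$\CC\times(\RR/\pi r_2\ZZ)$, normalized so that $G+\ell/|\xi|$ is smooth near $0$
and
$$
\Psi_1=G-c\,r\,r_1\log(\rho_1/r)
$$
decays exponentially in $\rho_1/r$. The coefficient of the logarithm is
$2\ell/(\pi r_2)$, as the flux requires. The function $G$ is $r^2$ times a fixed
function of $\xi/r$. With a fixed cutoff function $\chi$, equal to $1$ near $0$
and of small support, put
$$
U=\sum_{i=1,2}\big(c\,r\,r_iu_i+\chi(\rho_i)\Psi_i\big).
$$
The logarithmic singularities cancel, so $U$ is smooth on $X-Q$. Applying
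\eqref{laplace} to $G$ for $\rho_1\leq r$ and to $\Psi_1$ for $\rho_1\geq r$ gives
$$
\Delta U=-4cpr^2+\O(r\ell/d^3).
$$

To absorb the error terms we use
$$
T=\sum_{i=1,2}r^2(\rho_i^2+r^2)^{1/8}
+3\sum_{\mathrm{poles}}\chi(|\xi|/r)\,(\ell/|\xi|)^{5/4}.
$$
The Laplacian of $(\rho_i^2+r^2)^{1/8}$ is at least $c_0(\rho_i+r)^{-7/4}-C$. That
of $|\xi|^{-5/4}$ is $(\frac5{16}+\O(r))|\xi|^{-13/4}$ for $|\xi|\leq Cr$. The
cutoff contributes $\O(r^{1/2})$ where $d$ is comparable to $r$, and there the
first sum contributes at least $c_0r^{1/4}$. For $d\geq c_0r$ we also have
$\ell^{5/4}d^{-13/4}\leq Cr^2d^{-7/4}$. Hence
$$
\Delta T\geq c_0q-Cr^2,\qquad q:=\ell^{5/4}d^{-13/4}+r^2(d+r)^{-7/4}.
$$

Put $w=1+(1-3\delta)U-\delta T$. On the {\em outer region}, where
$|\xi|\geq R\ell$ at each pole, we have
$$
|w-1|\leq C(\ell/d+r^2|\log r|),\qquad |dw|\leq Ce .
$$
On this part of $P$ consider the $\Gamma$-invariant $G_2$-form
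$$
\Phi=\eta_1\wedge\eta_2\wedge w\eta_3-\eta_1\wedge\omega_1-\eta_2\wedge\omega_2
-w\eta_3\wedge\omega_3 .
$$
Its metric is $g_X+w^2\eta_3^2$. By \eqref{curv} and the definition of $S_0$,
\begin{align*}
\scal&=\scal_X-2\,\Delta w/w-\tfrac12w^2|d\eta_3|^2\\
&\geq(S_0-C\delta)r^2+c_0\delta q-C(\ell^2/d^4+r\ell/d^3+r^3/d).
\end{align*}
Here $\ell^2/d^4\leq CR^{-3/4}q$. Considering $d\leq r$ and $d\geq r$ separately
one finds $r\ell/d^3+r^3/d\leq Cr^{1/2}q$. So our order of choices yields
\begin{equation}\label{scal}
\scal\geq(S_0-C\delta)r^2+c_0\delta r^2(d+r)^{-7/4}.
\end{equation}

{\em Step 4: The caps.}
Let $\tilde Q=Y_1|_{C_1}$. Parallel transport along the normal geodesics of $C_1$
projects a neighborhood of $\tilde Q$ in $Y_1$ to $\tilde Q$, and together with
$z_1$ identifies it with the product of $\tilde Q$ and a disk. By
\eqref{monopole}, \eqref{conn}, and \eqref{trans}, a double cover of $P$ near the
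pole is thereby identified with a part of $\tilde Q\times P_0$, and
$\theta=\theta_0+\theta_L$. We use $\xi/\ell$ as the coordinate on the base of
$P_0$, so that $s=|\xi|/\ell$.

The involution $\tau_1$ lifts to $\mathrm{id}\times\iota$. The deck transformation
acts on $P_0$ by $z\mapsto-z$ with $t_\pm$ fixed. The corresponding lift of
$\tau_3$ acts by $(z,\xi_3)\mapsto(-\bar z,-\xi_3)$ with $t_+\circ\tau_3=t_-$. Both
preserve $\theta_0$ and cover half-turns. Both act trivially on the fibers over
their axes, in the second case because $4\arg z\in2\pi\ZZ$ for imaginary $z$. So
they act through $\SO(3)$ and extend to $\cA$. They generate a group $K$ of order
$4$ which acts freely on $\tilde Q$. We can therefore close off the outer region
of $P/\Gamma$ at this pole with the compact part of $(\tilde Q\times\cA)/K$. Doing
so at all four poles gives a compact connected $7$-manifold $N$.

At each point of $\tilde Q$ there is a unique coframe $e^0,\dots,e^3$ of $Z$ in
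which $\omega$ is standard and $e^2+ie^3=dz_1$. Put
$(f^1,f^2,f^3)=(-e^1,-e^0,\eta_1)$, an orthonormal coframe of $\tilde Q$.
Substituting $d\xi_1,d\xi_2,d\xi_3$ for $e^2,e^3,\eta_2$ turns $\Phi$ into
\begin{equation}\label{near}
f^{123}-\sum_i f^i\wedge(w\eta_3\wedge d\xi_i+{*d\xi_i}).
\end{equation}
In particular, $K$ acts on the $f^i$ by the same half-turns as on $\xi$. Let
$\Phi_{\mathrm{cap}}$ be the form obtained from $\Phi_\delta$ by replacing $dy^i$
with $f^i$ and scaling $\cA$ by $\ell$. It is $K$-invariant.

Now multiply all lengths by $1/\ell$ and let $r\to0$. The coframes $f^i$ and $e^j$
and the coordinates vary on the scale $r\gg\ell$, and $\eta_2=d\xi_3+\O(r)$. Also
$\ell\theta_L\to0$, and $w\to W$ on $R\leq s\leq2R$. So by \eqref{near} both $\Phi$
and $\Phi_{\mathrm{cap}}$ converge on this annulus to $\Phi_\delta$, with all
derivatives and uniformly along $\tilde Q$. Patch them there and call the
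resulting $G_2$-form on $N$ again $\Phi$. It converges in the same sense to
$\Phi_\delta$ on the whole cap $\{s\leq2R\}$. By Lemma~\ref{cap} the scalar
curvature on the caps is at least a positive multiple of $\ell^{-2}$, so it
exceeds the right hand side of \eqref{scal} with $d=0$. Moreover
\begin{equation}\label{captorsion}
\int_{\mathrm{caps}}(|d\Phi|^2+|d{*\Phi}|^2)\leq
C\delta\,\ell^2\vol(\tilde Q)\leq C\delta\,\ell^2r .
\end{equation}

{\em Step 5: A small eigenvalue.}
On the outer region \eqref{curv} also holds for $d(w\eta_3)$. Since
$\beta_i\wedge\omega_j=0$ for $i\neq j$, we get $d{*\Phi}=\O(e)$. Furthermore
$$
\la d\Phi,*\Phi\ra=(16p-2pb+2c)r+\O(e)=8\lambda_0r+\O(e).
$$
The volume of $\{d\leq t\}$ in $P$ is at most $C\ell rt^3$ for $t\leq r$ and at most
$C\ell r^2t^2$ for $t\geq r$. Thus the integral of $e^2$ over the outer region is
at most $C(\ell^2r/R+\ell r^6|\log r|)$. On the other hand $r^2\vol(N)$ is
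comparable to $\ell^2r$. Together with \eqref{torsion} and \eqref{captorsion} this
gives
$$
\|D\psi\|_{L^2}\leq(\lambda_0+C\sqrt\delta)\,r\,\|\psi\|_{L^2}.
$$
So there is an eigenvalue $\lambda$ with $|\lambda|\leq(\lambda_0+C\sqrt\delta)r$.
It is nonzero because $\scal>0$.

{\em Step 6: The gap.}
Fix $\Lambda'>0$. We claim that for small $r$ the interval
$[-\Lambda'r,\Lambda'r]$ contains at most one eigenvalue in the K3 case and at
most two in the torus case, counted with multiplicity.

We use real spinors and normalize the volume measure to have total mass $1$. Let
$\phi_r$ be unit eigenspinors with eigenvalues in this interval, $r\to0$. The
Lichnerowicz formula gives
$$
\int|\nabla\phi_r|^2+\frac14\int\scal\,|\phi_r|^2\leq\Lambda'^2r^2 .
$$
By \eqref{scal} and Step~4, the mass of $|\phi_r|^2$ in the part of $N$ over
$\{\min\rho_i\leq t\}$, including the caps, is at most
$C\delta^{-1}\Lambda'^2(t+r)^{7/4}$. So no mass is lost near $C_1\cup C_2$.

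Lift $\phi_r$ to $P$. Over a compact subset of $Z^\circ$, the spinor $\psi$ and the
forms $\eta_1,\eta_2,w\eta_3$ identify the spinor bundle with the pullback of
$\RR\oplus TZ\oplus\RR^3$. The spin connection differs from the pullback connection
by $\O(r)$. Over a small ball $B\subset Z^\circ$ the metric is
$(1+\O(r))$-bi-Lipschitz to a product metric on $B\times H$, and the first positive
Laplace eigenvalue of the factor $H$ is at least $c_0r^{-2}$. Hence $\phi_r$ is
$L^2$-close to its fiber average, and the covariant derivative of this average
tends to $0$ in $L^2(B)$. By Rellich's theorem a subsequence converges to a
parallel $\Gamma$-invariant section of $\RR\oplus TZ\oplus\RR^3$ over $Z^\circ$. As
no mass is lost, orthonormal families have orthonormal limits.

The group $\Gamma$ fixes no nonzero vector in $\RR^3$. On the K3 surface there is
no nonzero parallel vector field over $Z^\circ$, since the curvature takes values
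in $\mathfrak{su}(2)$ and would have to vanish. On the torus the invariant parallel
vector fields are the multiples of $\partial/\partial y_0$. So the space of possible
limits has dimension $1$ or $2$ respectively, and the claim follows.

{\em Step 7: All dimensions.}
Choose $\Lambda'>(\lambda_0+1)\Lambda$ and rescale the metric so that
$|\lambda|=1$. Then $\scal\geq(S_0-C\delta)/(\lambda_0+C\sqrt\delta)^2$. In the K3
case this proves the lemma for $n=7$, after reversing the orientation if necessary.

In the torus case $N$ is the Riemannian product of a $6$-manifold $N'$ and the
$y_0$-circle, because the outer metric and the cap metrics are such products. The
two spinor bundles have the same rank and $D_N^2=D_{N'}^2-\partial_{y_0}^2$. As
$|\lambda|$ was of order $r$ before rescaling, the spin structure on the circle is
the periodic one. So $N'$ has the eigenvalues $\pm1$, and by Step~6 they are simple
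and there are no others in $[-\Lambda,\Lambda]$. This settles $n=6$.

For $n=7+k+8m$ with $0\leq k\leq7$, take $N\times F_k\times J^m$. Here $N$ is the
$7$-dimensional example, $J$ is a compact manifold with holonomy $\mathrm{Spin}(7)$,
and $F_k$ is listed below, where $\mathrm{CY}^6$ and $\mathrm G^7$ are compact with
holonomy $\mathrm{SU}(3)$ and $G_2$, see \cite{J}. Circles carry the periodic spin
structure.
$$
\begin{array}{c|cccccccc}
k&0&1&2&3&4&5&6&7\\ \hline
F_k&\mathrm{point}&S^1&T^2&T^3&K3&K3\times S^1&\mathrm{CY}^6&\mathrm G^7\\
\dim_\CC\ker D_{F_k}&1&1&2&2&2&2&2&1\\
\dim_\CC\ker(D^2-1)&1&2&2&4&2&4&2&2
\end{array}
$$
The additional factors are Ricci-flat, and $\ker D_J$ has dimension $1$. Scale them
so that their nonzero eigenvalues lie outside $[-\Lambda,\Lambda]$. Squares of
eigenvalues add on a product, and the rank of the spinor bundle acquires an extra
factor $2$ when $k$ is odd. This gives the last row. In each case it is the
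multiplicity of one simple eigenvalue if $n\equiv3$ mod $4$, and of a pair of simple
eigenvalues otherwise. The sign can again be fixed by the orientation.
\end{proof}

The last lemma is the surgery theorem of \cite{BD1,D}, combined with the idea in
\cite{BD2} of first making the scalar curvature large near the surgery. We include a
proof since we need the curvature bound and the parameters together.

\begin{lemma}\label{surgery}
Let $g_t$, with $t$ in a compact cube, be a smooth family of conformally equivalent
metrics with $\scal>S\geq0$ on a compact spin manifold $X$. Suppose they agree
outside a finite disjoint union $B$ of closed balls. Let $\widetilde X$ be obtained
from $X$ by a spin surgery of codimension $k\geq3$.

Then there are families $g_{t,j}$, $j\in\mathbb N$, on $\widetilde X$ with the same
properties whose Dirac eigenvalues converge to those of $g_t$ as $j\to\infty$, with
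multiplicities and uniformly in $t$.
\end{lemma}

\begin{proof}
Move the surgery sphere $\Sigma$ off $B$ and let $\rho$ be the distance from it. For
$a>0$ we have $\Delta\sqrt{\rho^2+a^2}\geq c_0/\sqrt{\rho^2+a^2}$ near $\Sigma$.
Multiply the metric by
$$
\big(1+\delta_j\chi(j\rho)(1-\sqrt{\rho^2+a_j^2}\,)\big)^{4/(n-2)} .
$$
If $\delta_j\leq1/j$ is small, then $\scal>S$ persists for all small $a_j$. If then
$a_j$ is small enough, $\scal>S+j+1$ on $\{\rho\leq a_j\}$. The Gromov--Lawson
surgery can be performed inside any neighborhood of $\Sigma$, lowering the infimum of
the scalar curvature there by an arbitrarily small amount, see \cite{GL} and
\cite[Proof of Thm.~3.1]{RS}. We perform it inside $\{\rho<a_j\}$, keeping
$\scal>S+j$ on the new part. This defines $g_{t,j}$.

Let $t_j\to t$ and let $\phi_j$ be unit eigenspinors of $g_{t_j,j}$ with bounded
eigenvalues. By the Lichnerowicz formula, $\|\nabla\phi_j\|$ is bounded and the mass
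of $\phi_j$ on the new part tends to $0$. Near $\Sigma$ we have
$\operatorname{div}(\rho^{-1}\operatorname{grad}\rho)\geq c_0\rho^{-2}$, because
$k\geq3$. Integrating this against $|\phi_j|^2$ and a fixed cutoff function over
$\{\rho\geq a_j\}$, where the inner boundary term has a favorable sign, gives Hardy's
inequality $\int_{\rho\geq a_j}\rho^{-2}|\phi_j|^2\leq C$. So no mass is lost near
$\Sigma$. By elliptic estimates a subsequence converges on $X-\Sigma$ to a unit
solution $\phi$ of an eigenvalue equation with $\phi/\rho\in L^2$. Using cutoff
functions with gradient $\O(1/\rho)$ one sees that $\phi$ is an eigenspinor on $X$.
Orthonormal families have orthonormal limits.

Conversely, the same cutoff functions turn eigenspinors of $g_t$ into approximate
eigenspinors of $g_{t_j,j}$. So the eigenvalues converge with multiplicities.
Uniformity follows since the sequence $t_j$ was arbitrary.
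\end{proof}

{\em Proof of Theorem 1.}
If $E$ is empty, we scale down a metric of positive scalar curvature. Otherwise let
$\lambda_1,\dots,\lambda_m$ be the elements of $E$ if $n\equiv3$ mod $4$, and its
positive elements in the other dimensions. Scale and orient the manifolds of
Lemma~\ref{block}. Since $\lambda_i^2>\gamma_nS$, we obtain manifolds $N_i$ with
$\scal>S$ whose spectrum in $[-L-1,L+1]$ consists of the simple eigenvalue
$\lambda_i$, together with $-\lambda_i$ if $n\not\equiv3$ mod $4$.

Choose a nonzero function $\chi_i\geq0$ supported in a ball in $N_i$ and multiply the
metric by $e^{2t_i\chi_i}$. The derivative of the eigenvalue at $t_i=0$ is
$-\lambda_i\int\chi_i|\phi_i|^2$, where $\phi_i$ is a unit eigenspinor. It is nonzero
by unique continuation. So on a small cube $|t_i|\leq t_0$ the disjoint union
$N=\bigsqcup N_i$ has the following properties.
\begin{itemize}
\item $\scal>S$.
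\item Near each $\lambda_i$ there is exactly one eigenvalue $\lambda_i(t)$, and it is
simple. Apart from these, and their negatives if $n\not\equiv3$ mod $4$, there are no
eigenvalues in $[-L,L]$.
\item $\lambda_i(t)-\lambda_i$ has opposite strict signs on the faces $t_i=\pm t_0$.
\end{itemize}
Add copies of $-N$ and $M$ with metrics of positive scalar curvature, scaled so that
$\scal>S+4(L+1)^2$. By \eqref{friedrich} they contribute no eigenvalues to
$[-L-1,L+1]$.

The manifold $N\sqcup-N$ is spin bordant to $S^n$. Surgeries in the interior make the
bordism $2$-connected. It is then built from $S^n$ by handles of index at least $3$,
so $S^n$ arises from $N\sqcup-N$ by spin surgeries of codimension at least $3$,
compare \cite{GL}. A connected sum with $M$ now returns the spin manifold $M$. We
apply Lemma~\ref{surgery} to each of these surgeries and obtain a smooth family of
metrics on $M$ which still has the three properties. By the Poincar\'e--Miranda
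theorem there is a parameter $t$ with $\lambda_i(t)=\lambda_i$ for all $i$.
$\hfill\Box$

\section{The Proof of Theorem 2}

We use real spinors for $n=8$ and the underlying real bundle for $n=4$. In both cases
the half-spinor bundles have real rank $n$. Put $\lambda=\lambda_1$ and let
$\phi=\phi_++\phi_-$ be a unit eigenspinor, so that $D\phi_\pm=\lambda\phi_\mp$ and
$\|\phi_\pm\|^2=\frac12$. By unique continuation $\phi_+$ and $\phi_-$ are nonzero
almost everywhere. Write
$$
|\phi_+|=|\phi|\cos\vartheta,\qquad|\phi_-|=|\phi|\sin\vartheta,\qquad
F=\cos2\vartheta,\qquad m=\int F^2|\phi|^2 .
$$
The Kato inequality and the Lichnerowicz formula give
$\int|d\vartheta|^2|\phi|^2\leq\|\nabla\phi\|^2\leq\lambda^2$. The function $F$ need
not be smooth at zeros of $\phi$. The integral formulas below are justified by
approximating it with $(|\phi_+|^2-|\phi_-|^2)/(|\phi|^2+a)$, $a\to0$, and using
dominated convergence.

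Define a vector field $V$ by $\la V,X\ra=\la X\cdot\phi_+,\phi_-\ra$. Then
$\operatorname{div}V=-\lambda F|\phi|^2$. Since the ranks agree,
$X\mapsto X\cdot\phi_+$ is a similarity onto the negative spinors. Hence
$|V|=|\phi_+||\phi_-|$, and $\nu=V/|V|$ satisfies
$\nu\cdot\phi_+=\cot\vartheta\,\phi_-$ and $\nu\cdot\phi_-=-\tan\vartheta\,\phi_+$. It
follows that $\la\nu\cdot\nabla_\nu\phi,\phi\ra=-|\phi|^2\partial_\nu\vartheta$. For an
orthonormal basis $e_1,\dots,e_{n-1}$ of $\nu^\perp$ we get
$$
\sum_{i<n}\la e_i\cdot\nabla_{e_i}\phi,\phi\ra=(\lambda+\partial_\nu\vartheta)|\phi|^2 .
$$
By the Cauchy--Schwarz inequality,
$(n-1)|\nabla\phi|^2\geq(\lambda^2+2\lambda\partial_\nu\vartheta)|\phi|^2$. The
Lichnerowicz formula now yields
\begin{equation}\label{improved}
\frac14\min_M\scal\leq\frac{n-2}{n-1}\lambda^2+\frac{2\lambda}{n-1}\,I,\qquad
I=-\int|\phi|^2\partial_\nu\vartheta .
\end{equation}

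Integration by parts gives
\begin{equation}\label{parts}
\lambda m=\int dF(V)=-\int(1-F^2)|\phi|^2\partial_\nu\vartheta .
\end{equation}
The right hand side is at most $\lambda\sqrt{1-m}$, so $m<\frac23$. It also follows
from \eqref{parts} that
$$
I=\lambda m-\int F^2|\phi|^2\partial_\nu\vartheta\leq\lambda m+\lambda\sqrt m
\leq2\lambda\sqrt m .
$$

It remains to bound $m$ by the gap. For real functions $f$ the formula for
$\operatorname{div}V$ gives
$$
\|D(f\phi_\pm)\|^2=\lambda^2\|f\phi_\pm\|^2+\int|df|^2|\phi_\pm|^2 .
$$
We have $\int(F\mp m)|\phi_\pm|^2=0$. Since $\lambda$ is simple, $(F\mp m)\phi_\pm$ is
therefore orthogonal to the $\lambda^2$-eigenspace of $D^2$. Adding the two resulting
Rayleigh inequalities we obtain
$$
(\lambda_2^2-\lambda^2)(m-m^2)\leq\int|dF|^2|\phi|^2\leq4\lambda^2 .
$$
Thus $m\leq12\lambda^2/(\lambda_2^2-\lambda^2)$. Inserting this into \eqref{improved}
gives
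$$
\frac{n-1}{4(n-2)}\min_M\scal\leq\lambda^2\Big(1+\frac{4\sqrt m}{n-2}\Big)
\leq\lambda^2\Big(1+\frac{7\lambda}{\sqrt{\lambda_2^2-\lambda^2}}\Big).
$$
$\hfill\Box$

\end{document}
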